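\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{mteo}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Gr}{\overline{\mathrm{graph}\,\rho}}

\begin{document}

\title[Attractors of skew products with interval fibers]{Attractors and spines of step skew products with interval fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider step skew products whose fiber maps are $C^2$ embeddings of an interval, with no contraction assumption. When periodic points are isolated in their fibers, we prove that Lyapunov stable sets are attractors, that these attractors meet every fiber in a bounded number of intervals and points, and that there are finitely many chain recurrence classes. For $C^r$-generic orientation preserving systems, $r\ge 2$, it follows that the closure of the invariant graph of D\'iaz and Matias is a mixing attractor whenever the graph is nonempty, and that the Milnor attractor is asymptotically stable and has finitely many components in each fiber. This answers, in these topologies, questions of Okunev and Shilin and of Kudryashov.
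\end{abstract}

\maketitle

\section{Introduction}

This paper is about the gap between Lyapunov stability and asymptotic stability for step skew products
\begin{equation}\label{e.skew}
F\colon \Sigma\times[0,1]\to\Sigma\times[0,1],\qquad F(\vartheta,x)=(\sigma(\vartheta),f_{\vartheta_0}(x)),
\end{equation}
where $\sigma$ is the shift on a topological Markov chain $\Sigma\subset\Sigma_k=\{1,\dots,k\}^{\mathbb Z}$.

Suppose first that $\Sigma=\Sigma_k$. Let $S_F$ be the set of those $\vartheta$ for which the nested sets $f_{\vartheta_{-1}}\circ\cdots\circ f_{\vartheta_{-n}}([0,1])$ shrink to a point, denoted by $\rho(\vartheta)$, and let $A_F=\rho(S_F)$. Call $(\vartheta,x)$ \emph{disjunctive} if the forward orbit of $\vartheta$ is dense. The main topological result of D\'iaz and Matias \cite[Theorem 1]{DM}, which holds for continuous maps of any compact metric fiber, says the following. If $S_F\neq\emptyset$, then $\Gr$ is the maximal attractor of the restriction of $F$ to $\Sigma_k\times\overline{A_F}$, and $F$ is topologically mixing on it. If, in addition, $\overline{A_F}$ is Lyapunov stable or has nonempty interior, then $\Gr$ is the $\omega$-limit set of every disjunctive point.

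Even with the additional hypothesis, this does not say that $\Gr$ attracts a neighborhood of itself, and it does not describe its \emph{spines}, that is, its intersections with the fibers. For each $m$, \cite[Theorem 2]{DM} gives an open set of systems having spines with $m$ components. Those examples were partly motivated by a question of Kudryashov, recorded in \cite[Section 2.2]{DM}: is every spine of the likely limit set (the Milnor attractor) of a typical step skew product over a Markov shift a finite union of intervals and points?

For orientation preserving embeddings the following was known. Kudryashov \cite{Ku} found open sets of systems with nontrivial spines. Kleptsyn and Volk \cite{KV} showed that, typically, the phase space is covered by finitely many trapping and inverse trapping strips whose maximal invariant sets are bony graphs. These sets may be larger than the Milnor attractor. Okunev and Shilin \cite{OS} identified the Milnor attractor with the closure of the attracting graphs and proved that, over the full shift, it is generically Lyapunov stable; see also \cite{Ok}. They point out that its generic asymptotic stability is unknown, even for interval fibers.

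Let us describe our results; the precise statements are in Section~\ref{s.statements}. Theorem~\ref{t.stable} says that, for $C^2$ fiber maps with isolated periodic points, every Lyapunov stable set defines an attractor whose spines have a bounded number of components. No genericity is involved, and all real analytic systems are covered. Theorem~\ref{t.generic} deduces positive answers to both questions above for $C^r$-generic systems, for every $r\ge2$. Theorem~\ref{t.graph} is the resulting form of the theorem of D\'iaz and Matias for interval fibers: $\Gr$ is an attractor if and only if $\overline{A_F}$ is Lyapunov stable, and generically no additional hypothesis is needed. Theorem~\ref{t.chain} dispenses with stability altogether: there are always finitely many chain recurrence classes. For pairs of circle maps close to rotations, a related spectral decomposition is due to Barrientos and Raibekas \cite{BR}.

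The main step is to show that a stable set has finitely many periodic gaps. When the images of the fiber maps are disjoint, their inverses form a single map and this is in the spirit of Ma\~n\'e's theorem \cite{Ma}. With overlaps, the inverse dynamics is multivalued and the usual disjointness arguments are not available. We choose a shortest cycle containing two nearby gaps and split it into two words that are almost opposite translations. A lemma of Duminy type \cite{Na,BR} then produces a cycle of the same kind further to the left, which is impossible for the leftmost one. Distortion is controlled by cross-ratios, as in \cite{MS}, taken with respect to two nested trapping regions.

We do not treat the $C^1$ topology: Duminy's lemma fails there \cite{Sh}. Also, our generic statements concern orientation preserving maps, and they give residual sets rather than open and dense ones.

\subsection*{Organization of the paper}
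Section~\ref{s.statements} contains the statements and two examples. Theorems~\ref{t.stable}--\ref{t.chain} are proved, in this order, in Sections~\ref{s.stable}--\ref{s.chain}.

\section{Statement of results}\label{s.statements}

We assume that $\Sigma$ is transitive, uses all $k$ symbols, and is not a single periodic orbit. We write $i\to j$ for the allowed transitions. For $2\le r\le\infty$, let $\mathcal S^r$ be the space of maps \eqref{e.skew} whose fiber maps $f_i\colon[0,1]\to(0,1)$ are $C^r$ with nonvanishing derivative, with the $C^r$ topology. Let $\mathcal S^r_+$ be the subset where all the $f_i$ are increasing.

We say that $F$ has \emph{isolated periodic points} if $f_{\vartheta_{n-1}}\circ\cdots\circ f_{\vartheta_0}$ has finitely many fixed points whenever $\sigma^n(\vartheta)=\vartheta$, $n\ge1$. This is automatic for real analytic fiber maps. A compact set $\Lambda$ is an \emph{attractor} if $\Lambda=\bigcap_{n\ge0}F^n(\mathcal N)$ for a compact neighborhood $\mathcal N$ of $\Lambda$ with $F(\mathcal N)\subset\mathcal N$. Attractors are asymptotically stable.

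\subsection{Stable sets}
Let $M=\{1,\dots,k\}\times[0,1]$ and $\pi(\vartheta,x)=(\vartheta_0,x)$. For $K\subset M$ put
$$
\mathcal B(K)=\{(j,f_i(x))\colon (i,x)\in K,\ i\to j\},\qquad \Lambda_K=\bigcap_{n\ge0}F^n(\pi^{-1}(K)).
$$
The set $K$ is \emph{invariant} if $\mathcal B(K)\subset K$. A compact invariant set is \emph{Lyapunov stable} if each of its neighborhoods contains an invariant neighborhood. It is \emph{minimal} if it is nonempty and has no proper nonempty compact invariant subset.

\begin{mteo}[Stable sets are attractors]\label{t.stable}
Suppose that $F\in\mathcal S^2$ has isolated periodic points. Let $K\subset\inte M$ be compact, invariant, and Lyapunov stable. Then:
\begin{itemize}
\item[(1)] $\Lambda_K$ is an attractor.
\item[(2)] There is $m$ such that every spine of $\Lambda_K$ is a union of at most $m$ intervals and points.
\end{itemize}
\end{mteo}

\subsection{Milnor attractors}
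Let $\mathbb P$ be a Markov measure with support $\Sigma$. The \emph{likely limit set} \cite{Mi} is the smallest closed set that contains $\omega_F(z)$ for $(\mathbb P\times\mathrm{Leb})$-almost every $z$.

\begin{mteo}[Generic attractors]\label{t.generic}
For every $2\le r\le\infty$ there is a residual set $\mathcal R^r\subset\mathcal S^r_+$ such that every $F\in\mathcal R^r$ has isolated periodic points and satisfies:
\begin{itemize}
\item[(1)] There are finitely many minimal sets $K_1,\dots,K_\ell$, and all are Lyapunov stable.
\item[(2)] For every $x$ and $\mathbb P$-almost every $\vartheta$, the set $\omega_F(\vartheta,x)$ is one of the $\Lambda_{K_j}$. The likely limit set is $\Lambda_{K_1}\cup\dots\cup\Lambda_{K_\ell}$.
\item[(3)] The likely limit set is an attractor, and there is $m$ such that each of its spines is a union of at most $m$ intervals and points.
\end{itemize}
\end{mteo}

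\subsection{Attracting invariant graphs}
Here $\Sigma=\Sigma_k$. Stability of $\overline{A_F}$ in the sense of \cite{DM} is equivalent to stability of $\{1,\dots,k\}\times\overline{A_F}$ in the sense above.

\begin{mteo}[Topological attractor]\label{t.graph}
Suppose that $F\in\mathcal S^2$ has isolated periodic points and that $S_F\ne\emptyset$.
\begin{itemize}
\item[(1)] $\Gr$ is an attractor if and only if $\overline{A_F}$ is Lyapunov stable.
\item[(2)] In that case $\Gr$ is topologically mixing, it is the $\omega$-limit set of every disjunctive point, and its spines have a bounded number of components.
\item[(3)] This is the case for every $F\in\mathcal R^r$ with $S_F\neq\emptyset$.
\end{itemize}
\end{mteo}

\begin{remark}
By \cite[Theorem 2]{DM}, the number of components can exceed any given integer on an open set of systems. So the bound $m$ cannot be made independent of $F$, even when $k=4$.
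\end{remark}

\subsection{Chain recurrence classes}

\begin{mteo}[Finiteness of classes]\label{t.chain}
Every $F\in\mathcal S^2$ with isolated periodic points has finitely many chain recurrence classes.
\end{mteo}

\subsection{Examples}

\begin{example}[Periodic points must be isolated]
Let $f_1(x)=x/2+1/4$, and let $f_2$ be smooth and increasing, with fixed points accumulating at $1/2$ from both sides. Then $\overline{A_F}=\{1/2\}$ is Lyapunov stable. But $\Gr=\Sigma_2\times\{1/2\}$ is accumulated by other fixed points of $F$, so it is not an attractor.
\end{example}

\begin{example}[A Cantor spine]
Let $f_1,f_2$ be the increasing affine maps generating the middle-third Cantor set $C$ of $T=[1/4,3/4]$. Let $f_3$ be smooth and increasing, and send $f_1f_1(T)$, $f_1f_2(T)$, $f_2(T)$ affinely onto $f_1(T)$, $f_2f_1(T)$, $f_2f_2(T)$. Then $f_3(C)=C=\overline{A_F}$, and the spine of $\Gr$ over the constant sequence $3$ is $C$. Thus smoothness alone does not give finitely many components.
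\end{example}

\section{Periodic gaps. Proof of Theorem~\ref{t.stable}}\label{s.stable}

\subsection{Preliminaries}
We use a setting that will also cover the inverse dynamics. An \emph{interval system} consists of a finite directed graph with a copy of $\mathbb R$ at each vertex, a $C^2$ diffeomorphism $f_e$ between the corresponding lines for each edge $e$, and a compact interval $I$ with $f_e(I)\subset\inte I$ for all $e$. Let $X$ be the union of the lines and $M$ the union of the copies of $I$. A map $F\in\mathcal S^2$ gives such a system: extend $f_i$ to $\mathbb R$ and attach it to every edge $i\to j$.

A \emph{word} is the composition of the maps along a path, possibly empty. It is \emph{closed} if the path is closed and nonempty. A \emph{backward orbit} is a sequence $(x_{-n})_{n\ge0}$ with $x_{-n}=f_{e_n}(x_{-n-1})$. Invariance and stability are defined as before. We write $B(x,r)=(x-r,x+r)$, and distances always refer to points of the same line. Theorem~\ref{t.stable} will follow from the next result.

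\begin{prop}\label{p.isolated}
Let $K\subset\inte M$ be compact, invariant, and Lyapunov stable. Suppose that every closed word has finitely many fixed points in $M\setminus\inte K$. Then there are a neighborhood $V$ of $K$ and an invariant finite union of compact intervals $\widehat K\supset K$ such that every backward orbit contained in $V$ or in $\widehat K$ is contained in $K$.
\end{prop}

For $y\in X$, let $R(y)$ be the closure of the set of all preimages $w^{-1}(y)$ under words. A \emph{trapping region} is an invariant open set $U$ with $K\subset U\subset M$ and finitely many components, each meeting $K$. We write $d_U(x)$ for the distance from $x$ to $\partial U$.

\begin{lema}\label{l.trap}
A compact invariant set $K\subset\inte M$ is Lyapunov stable if and only if $R(y)\cap K=\emptyset$ for every $y\notin K$. In that case, given $\epsilon>0$ and a finite set $E$ disjoint from $K$, there is a trapping region $U$ which misses $E$, lies within distance $\epsilon$ of $K$, and satisfies $d_U\le\epsilon$ on $U\setminus K$.
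\end{lema}

\begin{proof}
An invariant open neighborhood of $K$ that misses $y$ also misses $R(y)$. Conversely, add to $E$ the points of $\partial M$, the finitely many points at distance exactly $\epsilon$ from $K$, and a finite $\epsilon$-dense subset of $M\setminus K$. The components of $X\setminus\bigcup_{y\in E}R(y)$ that meet $K$ form the required region.
\end{proof}

Until Section~\ref{ss.end} we assume the hypotheses of Proposition~\ref{p.isolated}, and also that \emph{all the $f_e$ are increasing}.

A \emph{gap} is a component of $X\setminus K$. The preimage of a gap under $f_e$ lies in a single gap. A \emph{cycle} of length $N$ is a sequence of gaps $J_n$ and edges $e_n$, $n\in\mathbb Z/N\mathbb Z$, with $f_{e_n}^{-1}(J_{n+1})\subset J_n$. Repetitions are allowed. A cycle is determined by its edges and any one of its gaps. A gap is \emph{periodic} if it belongs to a cycle.

\begin{prop}\label{p.gaps}
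There are finitely many periodic gaps.
\end{prop}

Given a trapping region $W$, call a gap \emph{inner} if it is contained in $W$, and \emph{outer} otherwise. There are finitely many outer gaps, and their preimages lie in outer gaps. Hence the gaps of a cycle are all inner or all outer. The union $\widehat K$ of $K$ and the inner gaps is an invariant finite union of compact intervals.

Consider an inner cycle, and let $g$ be its word read from $J_0$. Take $y\in J_0$ not fixed by $g$. The monotone sequence $g^{-n}(y)$ converges to a fixed point in $R(y)$, hence outside $K$. Thus
\begin{equation}\label{e.fixed}
\text{$g$ has a fixed point $q_0\in J_0$ with $g'(q_0)\ge1$.}
\end{equation}
In particular, there are finitely many cycles of each length.

\subsection{Distortion in trapping regions}
Let $U$ be a trapping region. On each component $(\alpha,\beta)$ put
$$
\varrho_U(x)=\frac1{x-\alpha}+\frac1{\beta-x}.
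$$
Then $1/d_U\le\varrho_U\le2/d_U$ and $|(\log\varrho_U)'|\le\varrho_U$. For an interval $V$ and a word $w$, write $|V|_U=\int_V\varrho_U$ and $\|Dw(x)\|_U=w'(x)\varrho_U(w(x))/\varrho_U(x)$. Total variation on $V$ is denoted by $\Var_V$.

\begin{lema}\label{l.dist}
There is a nondecreasing function $\gamma$, independent of $U$, with $\gamma(t)\to0$ as $t\to0$ and with the following properties. Put $\gamma_U=\gamma(\beta-\alpha)$ on each component $(\alpha,\beta)$, and $\mu_U=\gamma_U\,dx$.
\begin{itemize}
\item[(1)] $\|Df_e\|_U\le1+\gamma_U/\varrho_U$ for every edge $e$.
\item[(2)] If $w$ is a word of length $n$ and $V_0,\dots,V_n$ are the successive images along $w$ of a compact interval $V_0\subset U$, then
$$
\Var_{V_0}\log w'\le 2|V_0|_U+\sum_{j<n}\mu_U(V_j).
$$
\end{itemize}
\end{lema}

\begin{proof}
Let $f=f_e$. The function $\Phi(s,t)=\log\frac{f(t)-f(s)}{t-s}$ is $C^1$ on $I^2$. Let $\gamma_0$ be a modulus of continuity for its partial derivatives, common to all edges. Fix a component $(\alpha,\beta)$, and let $\varrho_1$ be the density defined as above for the interval $(f(\alpha),f(\beta))$. Then
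$$
\tau(x):=\log\frac{f'(x)\varrho_1(f(x))}{\varrho_U(x)}=\Phi(x,x)+\Phi(\alpha,\beta)-\Phi(\alpha,x)-\Phi(x,\beta).
$$
So $|\tau'|\le2\gamma_0(\beta-\alpha)$. Since $\tau$ vanishes at $\alpha$ and $\beta$, also $|\tau|\le2\gamma_0(\beta-\alpha)d_U$. Taking for $\gamma$ a suitable multiple of $\gamma_0$, we get
\begin{equation}\label{e.tau}
|\tau'|+|e^\tau-1|\varrho_U\le\gamma_U .
\end{equation}
The interval $(f(\alpha),f(\beta))$ lies in a component $(\alpha',\beta')$ of $U$, and $\log\|Df\|_U=\tau+\tau_1\circ f$, where $\tau_1=\log(\varrho_U/\varrho_1)\le0$. This proves (1). Moreover,
$$
\tau_1'(y)=\Big(\frac1{y-f(\alpha)}-\frac1{y-\alpha'}\Big)-\Big(\frac1{f(\beta)-y}-\frac1{\beta'-y}\Big),
$$
and both brackets are nonnegative, so $|\tau_1'|\le\varrho_1-\varrho_U$. As $\int_{f(V)}\varrho_1=\int_Ve^\tau\varrho_U$, inequality \eqref{e.tau} gives
$$
\Var_V\log\|Df\|_U\le\mu_U(V)+|V|_U-|f(V)|_U .
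$$
Add these inequalities along $w$. Passing from $\|Dw\|_U$ to $w'$ adds at most $|V_0|_U+|V_n|_U$ to the variation, which proves (2).
\end{proof}

Suppose that $d_U\le\epsilon$ on $U\setminus K$. The $\mu_U$-measure of $\{d_U\le2\epsilon\}$ is at most $\sum\gamma(l)\min(l,4\epsilon)$, where $l$ runs over the lengths of the components. Separating the lengths smaller than $\sqrt\epsilon$ from the others, we see that this bound tends to $0$ with $\epsilon$, uniformly in $U$. We call $U$ \emph{$\kappa$-thin} if, for some such $\epsilon$, the measure is at most $\kappa$. Lemma~\ref{l.trap} provides $\kappa$-thin regions for every $\kappa>0$.

In a $\kappa$-thin region, if $x_j\in U\setminus K$, $r_j\le d_U(x_j)$, and no point lies in more than $p$ of the intervals $B(x_j,r_j)$, then
\begin{equation}\label{e.thin}
\sum_j2r_j\gamma_U(x_j)\le p\kappa .
\end{equation}

\subsection{A lemma of Duminy type}
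Fix $\delta=10^{-3}$. A closed word $h$ is \emph{flat} on an interval $Z$ if, for both $\phi=h$ and $\phi=h^{-1}$, we have $\sup_Z|\log\phi'|\le3\delta$ and $\Var_Z\log\phi'\le3\delta$. The next proof is a version of Duminy's argument; compare \cite[Section 2]{BR}.

\begin{lema}\label{l.duminy}
Let $x\ne z$, and let $h_1,h_2$ be flat on $\overline B(z,|z-x|)$. Suppose that $|h_i(z)-z|\le|z-x|/3$ for $i=1,2$. Let $Y$ be the interval between $x$ and $z$, including $x$ and excluding $z$. If $h_2<\id<h_1$ on $Y$, and $Y$ meets both $K$ and its complement, then neither $h_1$ nor $h_2$ fixes $z$.
\end{lema}

\begin{proof}
By symmetry we may assume $x<z$. Take $a\in Y\cap K$ and $y\in Y\setminus K$. If both words fix $z$, then $z=\lim h_1^n(a)=\lim h_2^{-n}(y)$ lies in $K\cap R(y)$, contradicting stability.

If only $h_1$ fixes $z$, put $(\phi,\psi,Q)=(h_1,h_2,K)$. If only $h_2$ does, put $(\phi,\psi,Q)=(h_2^{-1},h_1^{-1},R(y))$. In both cases $Q$ is closed, is invariant under $\phi$ and $\psi$, meets $Y$, and does not contain $Y$. In the affine coordinate with $z=0$ and $x=1$,
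$$
\phi(0)=0,\qquad \phi<\id\ \text{on }(0,1],\qquad \psi>\id\ \text{on }[0,1],\qquad b:=\psi(0)\le1/2 .
$$
So $Q$ contains $0$, $b$, and all the points $\phi^n(b)$. The intervals $\psi^n([0,b])$ cover $[0,1]$, hence $[0,b]\setminus Q\neq\emptyset$.

Put $c=3\delta$, $\Delta_0=[b,\phi^{-1}(b)]$, and $\Delta_n=\phi^n(\Delta_0)$. Each component $J$ of $[0,b]\setminus Q$ lies in some $\Delta_n$. Define $s(J)=|J|/|\Delta_n|\le1$. The $\Delta_j$ have disjoint interiors and lie in $[0,1]$, so $\Var_{\Delta_0}\log(\phi^n)'\le c$. Therefore the interval $\psi^{-1}\phi^{-n}(J)$ has length at least $e^{-2c}s(J)|\Delta_0|$. It misses $Q$ and lies in $[0,e^c|\Delta_0|]\subset[0,b]$. The interval $\Delta_j$ containing it has length at most $(e^c-1)e^c|\Delta_0|$. So it lies in a component $J'$ with
$$
s(J')\ge \frac{e^{-3c}}{e^c-1}\,s(J)\ge2s(J).
$$
Repeating this step contradicts $s\le1$.
\end{proof}

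\subsection{Proof of Proposition~\ref{p.gaps}}
Put $\theta=\delta/20$ and $L=10^3/\theta$, and choose $\kappa>0$ so that
\begin{equation}\label{e.kappa}
36L\kappa\le\frac\delta3,\qquad \frac{\theta\delta}{60\kappa}>2+\frac{144}\delta .
\end{equation}
In particular $\kappa\le\theta$. Choose a $\kappa$-thin trapping region $U$, and then a $\kappa$-thin trapping region $W\subset U$ so close to $K$ that
\begin{equation}\label{e.UW}
d_W\le\kappa\,d_U\quad\text{on }W\setminus K .
\end{equation}

An interval $Z\subset W$ is \emph{short} if $|Z|\le\theta\inf_Zd_W$. A cycle is \emph{crowded} if two distinct gaps of it are contained in a short interval. Crowded cycles are inner. If four gaps meet an interval, then two of them are contained in it. Hence
\begin{equation}\label{e.three}
\text{a short interval meets at most three gaps of a cycle that is not crowded.}
\end{equation}

Suppose that there are infinitely many periodic gaps. Then there are arbitrarily long inner cycles without repeated gaps. Since $\widehat K$ is covered by finitely many short intervals, some cycle is crowded. Let $N$ be the least length of a crowded cycle. Fix the edges of one such cycle. Among the crowded cycles with these edges, let $(J_n)$ be the one for which $J_0$ is leftmost. We will construct another one further to the left.

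Each gap occurs at most twice in $(J_n)$. Indeed, two gaps lying in a common short interval cut the cycle into two arcs, and a repetition within one arc could be deleted to give a shorter crowded cycle.

Let $q_n\in J_n$, $n\in\mathbb Z$, be the periodic orbit given by \eqref{e.fixed}. For $m\le n$, let $w_{m,n}$ be the word along the cycle from index $m$ to index $n$, and put $\lambda_{m,n}=w_{m,n}'(q_m)$. Thus $\lambda_{0,N}\ge1$. For $s>0$, the numbers $r_n=s\,\lambda_{0,n}\lambda_{0,N}^{-n/N}$, $n\ge0$, extend to an $N$-periodic sequence with
\begin{equation}\label{e.weights}
r_n\le\lambda_{m,n}r_m\qquad(m\le n).
\end{equation}
Take the largest $s$ such that the intervals $B_m=B(q_m,r_m)$ and $B_n=B(q_n,r_n)$ are disjoint whenever $J_m\ne J_n$. No point lies in more than two of the $B_n$, $n\in\mathbb Z/N\mathbb Z$.

\begin{claim}\label{c.small}
$r_n\le3\theta\,d_W(q_n)$ for every $n$.
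\end{claim}

\begin{proof}
Let $\zeta_n=r_n\varrho_W(q_n)\ge r_n/d_W(q_n)$. If $J_a\ne J_b$ lie in a short interval, then $r_a\le|q_a-q_b|\le\theta d_W(q_a)$, so $\zeta_a\le2\theta$. By \eqref{e.weights} and Lemma~\ref{l.dist}(1), $\zeta_{n+1}\le\zeta_n+r_n\gamma_W(q_n)$. By \eqref{e.thin}, the sum of the terms $r_n\gamma_W(q_n)$ over the indices of one period with $\zeta_n\le1$ is at most $\kappa$. Induction along one period, starting at $a$, gives $\zeta_n\le2\theta+\kappa\le3\theta$.
\end{proof}

\begin{claim}\label{c.affine}
If $n-N\le m\le n$, then $\log(w_{m,n}^{-1})'$ has variation at most $\delta/3$ on $\overline B(q_n,Lr_n)$.
\end{claim}

\begin{proof}
For $0<l\le L$ put $V_m=w_{m,n}^{-1}(\overline B(q_n,lr_n))$. Suppose that $V_m\subset\overline B(q_m,2Lr_m)$ for all $n-N\le m\le n$, as is the case for small $l$. By Claim~\ref{c.small} and \eqref{e.UW}, $r_m\le\kappa d_U(q_m)$. So $V_m\subset U$ and $|V_m|_U\le16L\kappa$. By \eqref{e.thin} for the intervals $B_m$,
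$$
\sum_{m=n-N}^{n-1}\mu_U(V_m)\le2L\sum_{m=n-N}^{n-1}2r_m\gamma_U(q_m)\le4L\kappa .
$$
Lemma~\ref{l.dist}(2) now bounds the variation by $36L\kappa\le\delta/3$. Together with \eqref{e.weights}, this gives the better inclusion $V_m\subset\overline B(q_m,e^{\delta/3}Lr_m)$. By continuity, the assumption persists up to $l=L$.
\end{proof}

The minimality of $N$ is used again in the following claim.

\begin{claim}\label{c.return}
If $m<n<m+N$ and $|q_m-q_n|\le3r_n$, then $\lambda_{m,n}<1+\delta$.
\end{claim}

\begin{proof}
Suppose not, and put $w=w_{m,n}$. By Claim~\ref{c.affine}, $(w^{-1})'\le1-\delta/2$ on $\overline B(q_n,6r_n/\delta)$, so $w^{-1}$ contracts this interval into itself. The interval lies in $W$ by Claim~\ref{c.small}. The fixed point $z$ of $w$ in it belongs to $R(q_n)$. Hence $z\in W\setminus K$, and $w'(z)\ge1+\delta/2$.

The points $z_p=w_{m,p}(z)$, $m\le p\le n$, form a periodic orbit in $W\setminus K$. Their gaps form a cycle of length less than $N$, which is therefore not crowded. Put $t_p=r_n/\lambda_{p,n}$. By \eqref{e.weights} and Claim~\ref{c.affine},
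\begin{equation}\label{e.shadow}
t_p\le r_p,\qquad |z_p-q_p|\le7t_p/\delta .
\end{equation}

Let $\xi_p=\|Dw_{m,p}(z)\|_W$, so that $\xi_m=1$ and $\xi_n=w'(z)$. By Lemma~\ref{l.dist}(1) and \eqref{e.thin} for a single interval,
$$
\xi_{p+1}/\xi_p\le1+\gamma_W(z_p)d_W(z_p)\le2 .
$$
Let $b$ be the first index with $\xi_b\ge1+\delta/2$, and let $a<b$ be the last index before it with $\xi_a\le1$. Then $\xi_p\in[1/2,2]$ for $a\le p<b$, and
$$
\sum_{a\le p<b}\gamma_W(z_p)d_W(z_p)\ge\log(1+\delta/2)\ge\delta/4 .
$$
By \eqref{e.thin}, some point $x$ lies in at least $\theta\delta/(20\kappa)$ of the intervals $B(z_p,\theta d_W(z_p)/10)$, $a\le p<b$. The corresponding points $z_p$ lie in the short interval $B(x,\theta d_W(x)/9)$. By \eqref{e.three}, a single gap $G$ contains those $z_p$ with $p$ in a set $P$ of at least $\theta\delta/(60\kappa)$ of these indices.

We have
$$
w_{p,n}'(z_p)=\frac{\xi_n\,\varrho_W(z_p)}{\xi_p\,\varrho_W(z)} ,
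$$
and this number equals $\lambda_{p,n}$ up to a factor $e^{\delta/3}$. On a short interval, $\varrho_W$ varies by a factor at most $e^{2\theta}$. Hence $t\le t_p\le5t$ for all $p\in P$, where $t=\min_Pt_p$.

At most two of the points $q_p$, $p\in P$, belong to $G$. By \eqref{e.shadow}, each of the others is within $35t/\delta$ of an endpoint of $G$. The intervals $B(q_p,t)\subset B_p$ cover no point more than twice. Comparing lengths gives $\#P\le2+144/\delta$, which contradicts \eqref{e.kappa}.
\end{proof}

By the choice of $s$, there are indices $i<j<i+N$ with $J_i\ne J_j$, $r_i\le r_j$, and
$$
D:=|q_i-q_j|=r_i+r_j .
$$
Claim~\ref{c.return} gives $\lambda_{i,j}<1+\delta$. Then $r_j\le(1+\delta)r_i$ by \eqref{e.weights}, so $D\le3r_i$, and the same claim gives $\lambda_{j,i+N}<1+\delta$. The product of these two derivatives is $\lambda_{0,N}\ge1$. Hence both have logarithm at most $\delta$ in absolute value.

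Write $\{q_i,q_j\}=\{q,q+D\}$. Name the words $w_{i,j}$ and $w_{j,i+N}$ as $u$ and $v$ in such a way that
$$
u(q)=q+D,\qquad v(q+D)=q,
$$
and put $h=v\circ u$. Since $r_i,r_j\ge D/3$, Claim~\ref{c.affine} shows that $u$, $v$, and $h$ are flat on $B(q,LD/4)$. On this interval,
\begin{equation}\label{e.disp}
|u(x)-x-D|\le4\delta|x-q|,\qquad |v(x)-x+D|\le4\delta(|x-q|+D).
\end{equation}
In particular, on $\overline B(q,100D)$ the word $u$ moves points to the right, and $v$ moves them to the left, by amounts between $D/2$ and $2D$. As $J_i\ne J_j$, there is a point $a\in K\cap(q,q+D)$.

\begin{claim}\label{c.room}
The interval $[q-18D,q+D]$ is short.
\end{claim}

\begin{proof}
Suppose that $u$ or $v$ has a fixed point in $\overline B(q,LD/10)$, and let $z$ be one nearest to $q$. Then $|z-q|>100D$. Put $x=q$ if $z>q$, and $x=q+D$ if $z<q$. By \eqref{e.disp}, Lemma~\ref{l.duminy} applies to $(h_1,h_2)=(u,v)$ and gives a contradiction. Thus $v<\id<u$ on $\overline B(q,LD/10)$.

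By Claim~\ref{c.small}, $q$ and $q+D$ lie in the same component $(\alpha,\beta)$ of $W$. Both $u$ and $v$ map this component into itself, so $u(\beta)\le\beta$ and $v(\alpha)\ge\alpha$. Therefore it contains $\overline B(q,LD/10)$. The claim follows because $L/10-18\ge19/\theta$.
\end{proof}

Every closed interval of length $2D$ in $[q-50D,q]$ contains a point $v^n(a)\in K$ and a point $u^{-n'}(q)\notin K$.

It follows that $h$ has a fixed point in every interval $[x,x+6D]\subset[q-16D,q]$. Otherwise, let $z\le q$ be the first fixed point of $h$ to the right of $x$. Then $z-x>6D$. Lemma~\ref{l.duminy}, applied to $(h,v)$ if $h>\id$ on $[x,z)$ and to $(u,h)$ if $h<\id$ there, gives a contradiction.

Take $y\notin K$ in $[q-10D,q-8D]$. Since $h$ has fixed points in $[q-16D,q-10D]$ and in $[q-8D,q-2D]$, the sequence $h^{-n}(y)$ converges to a fixed point
$$
q'\in[q-16D,q-2D],\qquad q'\notin K .
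$$
The gaps along the orbit of $q'$ form a cycle with the same edges as $(J_n)$.

Take $a'\in K\cap[q-18D,q-16D]$. The $u$-orbit of $a'$ meets $[q',u(q')]$, so $q'$ and $u(q')$ lie in different gaps. As $a'<q'<u(q')\le q<a$, both gaps are contained in $[q-18D,q+D]$. By Claim~\ref{c.room}, the new cycle is crowded.

Finally, $K$ meets $[q-2D,q]$, so the gap of $q'$ is strictly to the left of the gap of $q$. The two periodic orbits keep their order, and a cycle with given edges is determined by any one of its gaps. Hence the gap of index $0$ of the new cycle is strictly to the left of $J_0$. This contradiction proves Proposition~\ref{p.gaps}. \hfill\qed

\subsection{Proof of Theorem~\ref{t.stable}}\label{ss.end}

\begin{proof}[Proof of Proposition~\ref{p.isolated}]
Assume first that all the maps are increasing. By Proposition~\ref{p.gaps} and Lemma~\ref{l.trap}, there is a trapping region for which all periodic gaps are outer. A backward orbit in $M$ through $y\notin K$ continues in the compact set $R(y)\cap M$, which meets finitely many gaps. So it visits a periodic gap, and from then on it stays in outer gaps. This proves the assertion about $\widehat K$.

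Suppose now that there are backward orbits outside $K$ which stay within an arbitrarily small distance $\epsilon$ of $K$. Discarding finitely many terms, each point $x_{-n}$ of such an orbit is within $\epsilon$ of an endpoint $a_n$ of the outer gap containing it. There are finitely many such endpoints. So for small $\epsilon$ we have $f_{e_n}(a_{n+1})=a_n$, and all the $x_{-n}$ lie on the same side of the $a_n$, say on the right.

Consider the finite graph whose vertices are the left endpoints of outer gaps, with an arrow from $a$ to $a'$ for each edge $e$ such that $f_e(a)=a'$. Let $c$ be the word of a simple closed path at $a$. It has no fixed points immediately to the right of $a$, and by stability $c<\id$ on some interval $(a,a+\epsilon_1]$. Choose one $\epsilon_1$ for all simple closed paths, smaller than half the length of every outer gap. By stability, if $\epsilon\le\epsilon_1$ is small, the word of any path from $a$ to $a'$ maps $[a,a+\epsilon]$ into $[a',a'+\epsilon_1]$. Deleting a simple closed subpath therefore cannot decrease the image of a point of $[a,a+\epsilon]$. By induction, the word of every closed path at $a$ is $\le\id$ on $[a,a+\epsilon]$.

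Some simple closed path, with word $c$ and base $a$, occurs infinitely often along our backward orbit. Let $y_1,y_2,\dots$ be the points where disjoint occurrences begin, further and further in the past. Then $y_l\le c(y_{l+1})$. Hence $a<y_1\le c^n(a+\epsilon)$ for every $n$, which is impossible. This proves the assertion about $V$.

If some maps are decreasing, pass to the orientation cover, as in \cite{KV}. Take two copies of each line, reflect the second one about the midpoint of $I$, and let the decreasing maps exchange the copies. All maps become increasing, and the lift of $K$ satisfies the hypotheses. Intersecting the sets obtained in the two sheets gives $V$ and $\widehat K$.
\end{proof}

We can now prove Theorem~\ref{t.stable}. For a compact invariant set $K'$, a point belongs to $\Lambda_{K'}$ exactly when it has a full backward $F$-orbit projecting into $K'$. Take a trapping region $U$ with $\overline U\subset V$. Proposition~\ref{p.isolated} gives $\Lambda_K=\Lambda_{\overline U}=\Lambda_{\widehat K}$.

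The first equality proves item (1), with $\mathcal N=\pi^{-1}(\overline U)$. By the second, the spine of $\Lambda_K$ over $\vartheta$ is the intersection of the decreasing sequence of compact sets
$$
f_{\vartheta_{-1}}\circ\cdots\circ f_{\vartheta_{-n}}\big(\{x\colon(\vartheta_{-n},x)\in\widehat K\}\big).
$$
If $\widehat K$ has $m$ components, each of these sets has at most $m$, and so does their intersection. This proves item (2). \hfill\qed

\section{Generic attractors. Proof of Theorem~\ref{t.generic}}\label{s.generic}

\subsection{Generic properties}
For $p\in M$, let $K_p$ be the closure of the set of images of $p$ under words. The proof of item (3) below is the monotone perturbation argument of \cite{Ok,OS}.

\begin{lema}\label{l.generic}
There is a residual set $\mathcal R^r\subset\mathcal S^r_+$ on which the following hold.
\begin{itemize}
\item[(1)] All fixed points in $M$ of closed words are hyperbolic.
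\item[(2)] There are two closed words at the same vertex with no common fixed point in $M$.
\item[(3)] If $p\in M$ is an attracting fixed point of a closed word, then $K_p$ is Lyapunov stable.
\end{itemize}
\end{lema}

\begin{proof}
Let $F_t$ have fiber maps $f_i+t$, and let $w_t$ be the corresponding words. For a nonempty word, $\partial_tw_t\ge1$. So for a closed word $g$, the equation $g_t(x)=x$ defines $t$ as a $C^1$ function of $x$. At its regular values, all fixed points of $g_t$ are hyperbolic. By Sard's theorem, the open condition (1) for $g$ is dense.

The transition graph is not a single cycle, so a shortest closed path misses some symbol $j$. Let $g_1$ be its word, and let $g_2$ be a closed word at the same vertex that uses $f_j$. Replacing $f_j$ by $f_j+t$ leaves $g_1$ unchanged and makes $g_2$ strictly increasing in $t$. Together with (1), this shows that (2) holds on an open and dense set.

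For (3), it suffices to consider countably many open sets on each of which a hyperbolic attracting fixed point has a continuation $p_F$. On such a set, $F\mapsto K_{p_F}$ is lower semicontinuous, hence continuous on a residual subset. Let $F$ be a point of continuity, and suppose that $K_p$ is not stable. By Lemma~\ref{l.trap}, there is $y\notin K_p$ such that $R(y)$ meets $K_p$. Given a small $s>0$, take words $w$ and $c$, with $c$ nonempty, such that $|w^{-1}(y)-c(p)|<s$. The continuation $p_t$ increases with $t$, so
$$
w_{-s}c_{-s}(p_{-s})\le w(c(p)-s)<y<w(c(p)+s)\le w_sc_s(p_s).
$$
Thus $y$ belongs to the set $K_{p_t}$ of $F_t$ for some $|t|<s$. As $s$ is arbitrary, this contradicts continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{t.generic}}
Let $F\in\mathcal R^r$. By Lemma~\ref{l.generic}(1), it has isolated periodic points. A minimal set $K$ meets every line, so by Lemma~\ref{l.generic}(2) one of its points is moved by a closed word. The iterates of this point converge to an attracting fixed point $p\in K$. Hence $K=K_p$ is Lyapunov stable. By Proposition~\ref{p.isolated}, it has a trapping region $U_K$ with $\bigcap_n\mathcal B^n(\overline{U_K})\subset K$.

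For every $x\in M$ the set $K_x$ contains a minimal set, so some word sends $x$ into some $U_K$. By compactness, finitely many minimal sets $K_1,\dots,K_\ell$ and words of bounded length suffice. Every minimal set then meets some $U_{K_j}$, hence meets $K_j$, hence equals it. This proves item (1).

For fixed $x$, the sequence $\pi(F^n(\vartheta,x))$ is a Markov chain in which each allowed transition has probability bounded away from zero. So almost surely it enters some $U_{K_j}$, and then $\omega_F(\vartheta,x)\subset\Lambda_{K_j}$.

For the opposite inclusion, let $\mathcal O$ be the product of a cylinder $[\xi_{-n}\dots\xi_n]$ and an open interval $O$, and suppose that $\mathcal O$ meets $\Lambda_{K_j}$. The open set
$$
O'=\{\xi_{-n}\}\times(f_{\xi_{-1}}\circ\cdots\circ f_{\xi_{-n}})^{-1}(O)
$$
meets $K_j$. By minimality and compactness, every point of $\overline{U_{K_j}}$ is sent into $O'$ by a word of bounded length. If the chain then reads $\xi_{-n}\dots\xi_n$, the $F$-orbit visits $\mathcal O$. By the Markov property, almost every orbit that enters $\pi^{-1}(U_{K_j})$ visits $\mathcal O$ infinitely often. Using a countable base, we get $\omega_F(\vartheta,x)=\Lambda_{K_j}$ for almost all such orbits.

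Each $\pi^{-1}(U_{K_j})$ has positive measure, so item (2) follows. Item (3) is Theorem~\ref{t.stable} applied to $K_1\cup\dots\cup K_\ell$. \hfill\qed

\section{Invariant graphs. Proof of Theorem~\ref{t.graph}}\label{s.graph}

Let $K=\{1,\dots,k\}\times\overline{A_F}$. By the definition of $A_F$, this set is invariant and is contained in every nonempty compact invariant set. So it is the unique minimal set, and $\mathcal B(K)=K\subset\inte M$. By the theorem of D\'iaz and Matias recalled in the introduction, $\Lambda_K=\Gr$ and $F$ is topologically mixing on this set.

If $\overline{A_F}$ is Lyapunov stable, Theorem~\ref{t.stable} shows that $\Gr$ is an attractor whose spines have a bounded number of components. The assertion about disjunctive points is then \cite[Theorem 1(1)]{DM}.

Conversely, suppose that $\Lambda_K$ is an attractor. Then $F$-orbits starting close to it stay close to it. Each $a\in\overline{A_F}$ has a backward orbit in $\overline{A_F}$. So there is a past $\vartheta^-$ such that $(\vartheta^-.\vartheta^+,a)\in\Lambda_K$ for every future $\vartheta^+$. If $x$ is close to $a$, the orbit of $(\vartheta^-.\vartheta^+,x)$ stays close to $\Lambda_K$, for every $\vartheta^+$. Thus all images of $x$ under words stay close to $\overline{A_F}$, which is therefore Lyapunov stable.

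This proves items (1) and (2). Item (3) follows from Theorem~\ref{t.generic}(1), because $K$ is minimal. \hfill\qed

\section{Chain recurrence classes. Proof of Theorem~\ref{t.chain}}\label{s.chain}

For $x,y\in M$, write $x\dashv y$ if for every $\epsilon>0$ there is a sequence $x=x_0,\dots,x_n=y$ in $M$, $n\ge1$, with each $x_{j+1}$ within $\epsilon$ of some $f_e(x_j)$. This relation is closed and transitive. It partitions $\{x\colon x\dashv x\}$ into compact \emph{classes} of mutually related points. Taking limits of chains shows that every point of a class has an image and a preimage in that class.

\begin{lema}\label{l.classes}
There are finitely many classes in $M$.
\end{lema}

\begin{proof}
Otherwise, some sequence of distinct classes $C_n$ converges in the Hausdorff metric. The limit is contained in a class $C$. Fix $x\in C$, and put
$$
C^+=\{y\colon x\dashv y\},\qquad C^-=\{y\colon y\dashv x\},
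$$
so that $C=C^+\cap C^-$.

The set $C^+\subset\inte M$ is compact and invariant. It is Lyapunov stable, because any limit of images under words of points converging to $C^+$ lies in $C^+$. Every point of $C_n$ has a backward orbit in $C_n$. So Proposition~\ref{p.isolated} gives $C_n\subset C^+$ for large $n$.

To treat $C^-$, extend the $f_i$ to diffeomorphisms of $\mathbb R$ with $|f_i'|=2$ outside a compact set. Take $c>1$ so large that $f_i^{-1}([-c-1,c+1])\subset(-c,c)$ for all $i$. The inverse maps form an interval system on the reversed graph, with $I=[-c-1,c+1]$. The set
$$
K=C^-\cup\big(\{1,\dots,k\}\times([-c,0]\cup[1,c])\big)
$$
is compact and invariant for this system. The fixed points of its closed words in $I$ that are outside $\inte K$ lie in $[0,1]$, so each word has finitely many.

Consider a point outside $K$. If its coordinate is in $(0,1)$, the closure of its orbit under the original maps has coordinates in $(0,1)$ and misses $C^-$. Otherwise its coordinate has absolute value greater than $c$, and the coordinates of all its images have absolute value greater than $c+1$. By Lemma~\ref{l.trap}, $K$ is Lyapunov stable for the inverse system. Every point of $C_n$ has a forward orbit in $C_n$, so Proposition~\ref{p.isolated} gives $C_n\subset K$ for large $n$. Classes lie in $\{1,\dots,k\}\times(0,1)$, so in fact $C_n\subset C^-$.

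Hence $C_n=C$ for all large $n$, a contradiction.
\end{proof}

Chains of $F$ project under $\pi$ to chains in $M$, so each chain recurrence class of $F$ projects into a class. It remains to see that two chain recurrent points $z,z'$ of $F$ projecting into the same class are chain equivalent. Their full orbits project into that class. Follow the orbit of $z$ for $n$ steps, then an $\epsilon$-chain in $M$ from $\pi(F^n(z))$ to $\pi(F^{-n}(z'))$, and then the orbit of $F^{-n}(z')$ for $n$ steps. The symbols read along the way, preceded by the past of $z$ and followed by the future of $z'$, form a sequence in $\Sigma$. Over its shifts, this path lifts to an $\epsilon$-chain of $F$ whose endpoints tend to $z$ and $z'$ as $n\to\infty$. By symmetry, $z$ and $z'$ are chain equivalent. The theorem now follows from Lemma~\ref{l.classes}. \hfill\qed

\end{document}
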